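\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\DeclareMathOperator{\lc}{lc}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\divi}{div}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ov}{\overline}
\newcommand{\ls}[1]{k(\!(#1)\!)}
\newcommand{\ps}[1]{k[\![#1]\!]}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
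\setenumerate{label=\textup{(\alph*)}}

\title{Measuring wild ramification on a single partial compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The wild ramification of a covering of a smooth variety is measured by its conductors along all curves. We prove, without resolution of singularities, that the conductors along the boundary of one good partial compactification determine this measure for all coverings at once, up to an arbitrarily small additive error and up to a bounded factor. For local systems of bounded rank, a given bound on the slopes can be tested on one good partial compactification without any error. The main tools are de Jong's alterations, applied to jet schemes, and a semiampleness theorem of Keel.
\end{abstract}
\maketitle

\section{Introduction}
Let $k$ be a perfect field of characteristic $p>0$ and let $X$ be a smooth, geometrically irreducible, separated $k$-scheme of finite type and dimension $n$, which is not proper. Fix a normal compactification $X'$ of $X$ carrying an effective Cartier divisor $D$ with support $X'\setminus X$. By a \emph{local system} we mean a locally constant constructible sheaf of vector spaces over a finite field $\Lambda$ of characteristic $\neq p$. A finite \'etale covering $f:Y\to X$ is treated as the local system $f_*\Lambda$. Following Deligne (\cite{EK}), one measures the wild ramification of a local system $\cF$ along curves. We put
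\[
\lc(\cF):=\sup_{C,x}\frac{\lc_x(\cF|_C)}{m_x(D)},\qquad
\Sw(\cF):=\sup_{C,x}\frac{\Sw_x(\cF|_C)}{m_x(D)}.
\]
Here $C\to X$ runs through all maps from smooth curves over $\bar k$, and $x$ through the points of the smooth compactification of $C$ at which the pullback of $D$ has multiplicity $m_x(D)>0$. The numerators are the largest slope and the Swan conductor at $x$. Thus $\cF$ is tame in the sense of \cite{KS} precisely when $\lc(\cF)=0$.

A \emph{good partial compactification} $(X,\ov X)$ is a dense open immersion into a smooth separated variety whose complement is the support of a strict normal crossings divisor. The components of this divisor give finitely many valuations $v$, and the logarithmic ramification theory of Abbes and Saito (\cite{AS}) yields
\[
\lc(\cF;\ov X):=\max_v\frac{\lc_v(\cF)}{v(D)},\qquad
\Sw(\cF;\ov X):=\max_v\frac{\Sw_v(\cF)}{v(D)}.
\]
By theorems of Hu (\cite{Hu1,Hu2}; see \cite{Ba} for rank one), these are lower bounds for $\lc(\cF)$ and $\Sw(\cF)$, and equality holds if $\ov X$ is proper and dominates $X'$. In dimension $\geq4$ it is not known that such an $\ov X$ exists. One can compare $X$ with an auxiliary covering, as in \cite{ES,HuT}, but the ramification of that covering then enters as a fixed error term.

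More is known about tameness. Kindler (\cite[Thm.~1]{Ki}) showed, for quasi-projective $X$ over a finite or algebraically closed field, that one good partial compactification detects tameness for all Galois coverings whose group has a nilpotent normal subgroup of bounded index. H\"ubner and Temkin (\cite{HT}) make a given tame covering numerically tame on a compactification which depends on the covering.

In this note we show that one good partial compactification measures the wild ramification of all coverings.

\begin{Theorem}\label{thm:main}
There is a constant $c$ with the following property. For every $\eps>0$ there exists a good partial compactification $(X,\ov X_\eps)$ such that every local system $\cF$ on $X$ satisfies
\begin{enumerate}
\item $\lc(\cF;\ov X_\eps)\leq\lc(\cF)\leq\lc(\cF;\ov X_\eps)+\eps$,
\item $\Sw(\cF;\ov X_\eps)\leq\Sw(\cF)\leq\Sw(\cF;\ov X_\eps)+\eps\rk\cF$,
\item $\lc(\cF)\leq c\cdot\lc(\cF;\ov X_\eps)$.
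\end{enumerate}
\end{Theorem}

The special case $\lc(\cF;\ov X_\eps)=0$ of (c) is Kindler's theorem with no hypothesis on the Galois group. If the rank is bounded, the error disappears for every prescribed bound on the slopes.

\begin{Theorem}\label{thm:rank}
Let $r\geq1$ be an integer and $a\geq0$ a real number. If $\eps>0$ is small enough, then for every local system $\cF$ of rank $\leq r$ on $X$ the following are equivalent:
\begin{enumerate}
\item $\lc(\cF)\leq a$, i.e., the slopes of $\cF$ are bounded by $aD$ along all curves,
\item $\lc(\cF;\ov X_\eps)\leq a$.
\end{enumerate}
\end{Theorem}

Resolution of singularities would allow $\eps=0$ in Theorem~\ref{thm:main}. We do not prove this.

The geometric input to Theorem~\ref{thm:main} is Theorem~\ref{thm:lift}: all arcs of $X$ lift to finitely many normal crossings pairs of large dimension, after extensions with arbitrarily small different. For Theorem~\ref{thm:rank} we encode slopes by semiample divisors with bounded denominators and compare their self-intersection numbers.

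\begin{Example}
Slopes are preserved by reduction modulo $\ell\neq p$, and $\ov X_\eps$ does not depend on $\Lambda$. So both theorems apply to lisse $\ov\Q_\ell$-sheaves and to representations $\pi_1(X)\to\GL_r(\mathbb C)$ with finite image. Theorem~\ref{thm:rank} also passes to direct sums of local systems of rank $\leq r$. It therefore covers all Galois coverings whose group has an abelian subgroup of index $\leq r$.
\end{Example}

Sections~\ref{sec:arcs} and~\ref{sec:cond} contain background on valuations, arcs and conductors. The additive estimates are proved in Section~\ref{sec:lift}, and Theorem~\ref{thm:main} is completed in Section~\ref{sec:small}. Section~\ref{sec:keel} contains the proof of Theorem~\ref{thm:rank}.

\section{Geometric discrete valuations and arcs}\label{sec:arcs}
A discrete valuation of a function field is \emph{geometric} if it is defined by a prime divisor on a normal model. A \emph{boundary valuation} of $X$ is a geometric discrete valuation $v$ of $k(X)$ with $v(D)>0$.

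\begin{Proposition}[{\cite[\S2]{Ki}}]\label{prop:val}
The restriction of a geometric discrete valuation to a smaller function field is trivial or, up to scaling, geometric. Every finite set $S$ of boundary valuations of $X$ is the set of components of $\ov X_S\setminus X$ for some good partial compactification $(X,\ov X_S)$.
\end{Proposition}

We write $\lc(\cF;S):=\lc(\cF;\ov X_S)$, and likewise for $\Sw$. Our task is to find suitable finite sets $S$. Since $\bar k(X)/k(X)$ is unramified at every geometric discrete valuation, a set which works over $\bar k$ restricts to one which works over $k$. \emph{From now on $k$ is algebraically closed.}

\begin{Definition}
An \emph{arc} of a variety $V$ is a point $\alpha\in V(\ls t)$. A point of $V$ with values in a field is \emph{generic} if it lies over the generic point of $V$. Suppose that $\alpha$ extends to a $\ps t$-point of $\ov V\supseteq V$, and let $R$ be a $\Q$-Cartier divisor on $\ov V$ whose support does not contain $\alpha$. Then $\alpha(R)$ denotes the order of the pullback of $R$.
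\end{Definition}

\begin{Lemma}\label{lem:dense}
Let $V$ be smooth. The generic arcs are $t$-adically dense in $V(\ls t)$, and so are the arcs obtained by completing a curve at a point. The number $\alpha(R)$ and, for a local system $\cF$, the isomorphism class of $\alpha^*\cF$ are locally constant in $\alpha$.
\end{Lemma}
\begin{proof}
By the implicit function theorem, density reduces to the case of affine space. There one approximates by algebraically independent series, respectively by Laurent polynomials. The claim about $\alpha(R)$ is clear, and the one about $\alpha^*\cF$ is Krasner's lemma.
\end{proof}

In particular, $\lc(\cF)$ is the supremum of $\lc_\alpha(\cF)/\alpha(D)$ over all arcs with $\alpha(D)>0$, or over the generic ones, and similarly for $\Sw(\cF)$.

Let $\Omega$ be the completed algebraic closure of $\ls t$, with valuation ring $\cO_\Omega$ and $\ord t=1$. All discs are taken over $\Omega$, and the number $b$ in a disc $\{\ord T\geq b\}$ is rational. Substituting an element $t'\in\Omega^\times$ of positive order for $t$ turns an arc $\alpha$ into an $\Omega$-point $\alpha(t')$. We write
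\[\alpha^\sharp(T):=\alpha(t(1+T))\]
for the resulting analytic map from the open unit disc to $V$. For $f\in\ls t^\times$ we have
\begin{equation}\label{eq:sharp}
f^\sharp/f\in1+T\ps{t,T}.
\end{equation}

\section{Conductors}\label{sec:cond}
For a local system $\cF$, let $Y_\cF$ be the Galois covering defined by the kernel of its monodromy. It has the same largest slope as $\cF$ at every valuation and along every arc.

A good partial compactification $(V,\ov V)$ is covered by \emph{logarithmic charts}. These are affine opens $\Spec A\subseteq\ov V$ with \'etale coordinates $x_i$ such that $V\cap\Spec A=\{\prod x_i\neq0\}$. If $Y\to V\cap\Spec A$ is finite \'etale, there is a unique $k$-algebra homomorphism, the Taylor expansion,
\[
\cO(Y)\to\cO(Y)[\![T_1,T_2,\dots,T_{\dim V}]\!],\qquad y\mapsto\sum_\nu y_\nu T^\nu,
\]
with $y_0=y$ and $x_i\mapsto x_i(1+T_i)$. Abbes and Saito describe the largest slope by the splitting of $Y$ over polydiscs, that is, by the convergence of these series.

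\begin{Theorem}[{\cite{AS}, \cite[\S1]{Sa}}]\label{thm:AS}\leavevmode
\begin{enumerate}
\item Let $v$ belong to a boundary component meeting the chart. Then $\lc_v(Y)$ is the infimum of all $b>0$ such that $\tilde v(y_\nu)+b|\nu|$ is bounded below in $\nu$, for every $y\in\cO(Y)$ and every extension $\tilde v$ of $v$.
\item Let $L\subseteq\Omega$ be finite and separable over $\ls t$. The largest slope of $L/\ls t$ is the infimum of all $b>0$ such that the Taylor expansion $L\to L[\![T]\!]$ extending $f\mapsto f^\sharp$ converges on $\{\ord T\geq b\}$. In particular, $\lc_\alpha(Y)$ is the infimum of all $b>0$ such that $(\alpha^\sharp)^*Y$ splits over this disc.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{\cite[\S6]{Hu1}, \cite[Thms.~1.4, 1.5]{Hu2}}]\label{thm:Hu}
Let $\kappa$ stand for $\lc$ or $\Sw$. Let $(V,\ov V)$ be a good partial compactification with boundary components $E_i$, and $\cF$ a local system on $V$. Let $\beta$ run through the arcs of $V$ which extend to $\ps t$-points of $\ov V$.
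\begin{enumerate}
\item We have $\kappa_\beta(\cF)\leq\sum_i\kappa_{E_i}(\cF)\,\beta(E_i)$.
\item If there is only one component $E$, then $\kappa_E(\cF)=\sup_{\beta(E)>0}\kappa_\beta(\cF)/\beta(E)$.
\end{enumerate}
\end{Theorem}

Hu's statements concern curves; Lemma~\ref{lem:dense} extends them to arcs. Applying (b) near the generic points of $\ov X_S\setminus X$ gives, for every $S$,
\begin{equation}\label{eq:lower}
\kappa(\cF;S)\leq\kappa(\cF).
\end{equation}

\begin{Lemma}\label{lem:pull}
Let $(V,\ov V)$ be a good partial compactification and $\phi:\ov V\to X'$ a dominant morphism with $V=\phi^{-1}(X)$. Let $S$ contain the restrictions to $k(X)$ of the valuations $w$ of the components of $\ov V\setminus V$, and put $a=\kappa(\cF;S)$. Then $\kappa_w(\phi^*\cF)\leq a\,w(\phi^*D)$ for all these $w$, and $\kappa_\beta(\phi^*\cF)\leq a\,\beta(\phi^*D)$ for all arcs $\beta$ of $V$ extending to $\ov V$.
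\end{Lemma}
\begin{proof}
The restrictions are boundary valuations by Proposition~\ref{prop:val}. A small neighborhood of the center of $w$ maps to the open part of $\ov X_S$ on which the rational map to $X'$ is defined. Theorem~\ref{thm:Hu}(a) for $\ov X_S$ gives the second inequality for arcs in this neighborhood. Part (b) then gives the first inequality, and (a) for $\ov V$ gives the second one in general.
\end{proof}

The \emph{logarithmic different} of a finite separable extension $F'=\ls u$ of $F=\ls t$ is $\delta:=\ord\bigl(\frac ut\frac{dt}{du}\bigr)$, where still $\ord t=1$.

\begin{Lemma}\label{lem:herbrand}
Let $q=[F':F]$.
\begin{enumerate}
\item Every representation $M$ of $G_F$ over $\Lambda$ satisfies
\[\lc_F(M)\leq\lc_{F'}(M)/q+2\delta,\qquad\Sw_F(M)\leq\Sw_{F'}(M)/q+2\delta\rk M.\]
\item For a finite separable $L/F'$, the largest slope of $L/F$ is at most the maximum of those of $L/F'$ and $F'/F$.
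\end{enumerate}
\end{Lemma}
\begin{proof}
Let $b_0$ be the largest slope of $F'/F$ and $\psi$ its Herbrand function (\cite[Ch.~IV]{Se}). For $b>b_0$ we have $\psi(b)=q(b-\delta)$ and $G_F^b=G_{F'}^{\psi(b)}$. As $\psi(b)\geq b$, this gives (b). On $(0,b_0)$ the derivative of $\psi$ is a proper divisor of $q$. Hence $q(b_0-\delta)\leq qb_0/2$, that is, $b_0\leq2\delta$. Each slope $\lambda>2\delta$ of $M$ therefore becomes a slope $q(\lambda-\delta)$ over $F'$, with the same multiplicity. This gives (a).
\end{proof}

\section{Lifting arcs with small different}\label{sec:lift}
\begin{Theorem}\label{thm:lift}
For every integer $e\geq1$ there are finitely many good partial compactifications $(V_i,\ov V_i)$ and dominant morphisms $\phi_i:\ov V_i\to X'$ with $V_i=\phi_i^{-1}(X)$, with the following property. Every arc $\alpha$ of $X$ with $\alpha(D)>0$ lifts to a $\ps u$-point of some $\ov V_i$, for a finite separable extension $\ls u/\ls t$ of logarithmic different $\leq2\alpha(D)/e$.
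\end{Theorem}

The idea is to alter a scheme of jets of the discs $\alpha^\sharp$, rather than $X'$ itself. The coordinate on the disc stays free, and it is used to correct the different. The substitution in Step~2 is the classical one from the implicit function theorems of N\'eron and Tougeron.

\begin{proof}
It suffices to treat arcs which extend to $\ps t$-points of a fixed affine open $\Spec k[x_1,\dots,x_M]/I$ of $X'$ on which $D=\divi(x_1)$. Consider triples $(f,J,g)$ as follows: $f$ is a column of $M-n$ elements of $I$; $J=\partial f/\partial x''$ for a splitting $x=(x',x'')$ into $n$ and $M-n$ variables; and $g\in k[x]$ is a multiple of $\det J$ with $gI\subseteq(f)$. As $X$ is smooth, some power $x_1^{\mu_0}$, $\mu_0\geq1$, lies in the ideal generated by $I$ and finitely many such $g$. So we may fix one triple and treat only arcs with $\ord g(\alpha)\leq\mu_0\alpha(D)$. Put $\mu=e\mu_0$ and $N=2\mu+2$.

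\emph{Step 1: jets.} Let $W$ be the affine scheme of tuples $(s,P,\beta_1,\beta_2)$, where $s$ is a scalar and $P_1,\dots,P_M,\beta_1,\beta_2$ are polynomials in $T$ of degree $<N$, subject to
\[
f(P)\equiv0,\qquad P_1\equiv s^e(1+T\beta_1),\qquad\beta_2\,g(P)\equiv s^\mu\pmod{T^N}.
\]
Apply \cite[Thm.~4.1]{dJ} to each irreducible component of $W$ on which $s$ is not identically zero. We get a smooth scheme $\widetilde W$ on which $\{s=0\}$ is the support of a strict normal crossings divisor, and a proper map $\widetilde W\to W$ whose image contains $\{s\neq0\}$.

\emph{Step 2: the pairs.} On $\widetilde W\times\A^1$, with coordinate $U$ on $\A^1$, put $Q=P(sU)$. Then $s^N$ divides $f(Q)$. Near $\{s=0\}$ the function $\beta_2(sU)g(Q)$ is $s^\mu$ times a unit, so there is a matrix $J^*$ of regular functions with $J(Q)J^*=J^*J(Q)=s^\mu\cdot\mathrm{id}$. With new variables $z=(z',z'')$ set
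\begin{equation}\label{eq:subst}
x'=Q'+s^Nz',\qquad x''=Q''+s^{\mu+1}J^*z''.
\end{equation}
Taylor's formula gives $f(x)=s^{2\mu+1}(z''+sH)$ with $H$ regular.

Let $\ov V$ be the subscheme $z''+sH=0$. Shrink it around $\{s=0\}$ so that it is \'etale over $\widetilde W\times\A^1\times\A^n$ via $z'$, and so that $x_1/s^e$ and $\beta_2(sU)g(x)/s^\mu$, which are $\equiv1\bmod s$, are units. Then $\ov V$ is smooth and $\{s=0\}$ is the support of a strict normal crossings divisor. Since $f(x)=0$ and $g(x)$ is not a zero divisor, $x$ defines a morphism $\phi:\ov V\to X'$, and $\phi^*D=e\divi(s)$. The $n$ functions $x'$ are algebraically independent on each component of $\ov V$, so each component dominates $X'$. These components are the $\ov V_i$.

\emph{Step 3: lifting.} Given $\alpha=(\alpha_1,\dots,\alpha_M)\in\ps t^M$, choose $s\in\Omega$ with $s^e=\alpha_1$. By \eqref{eq:sharp}, the truncations of
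\[\alpha^\sharp,\qquad(\alpha_1^\sharp/\alpha_1-1)/T,\qquad\alpha_1^{\mu_0}/g(\alpha)^\sharp\]
have coefficients in $\ps t$. Together with $s$ they define an integral point of $W$. It lifts to $\widetilde W(\ps u)$ for some finite, possibly inseparable, extension $\ls u$ of $\ls t$.

Let $U\in\ps u$ be arbitrary and put $\tilde t=t(1+sU)$. Then $x=\alpha(\tilde t)$ satisfies $f(x)=0$ and $x\equiv Q\bmod s^N$. Hence \eqref{eq:subst} has the integral solution
\[z'=s^{-N}(x'-Q'),\qquad z''=s^{-2\mu-1}J(Q)(x''-Q'').\]
As $\ord s>0$, this is a $\ps u$-point of $\ov V$. Thus $\alpha$ lifts to $\ov V$ over the extension $\ls t\to\ls u$, $t\mapsto\tilde t$.

It remains to choose $U$. Write $\partial=u\,d/du$, so that
\[\frac{\partial\tilde t}{\tilde t}=\frac{\partial t}{t}+\frac{\partial(sU)}{1+sU}.\]
Pick $U_1\in\{1,u\}$ such that the $u$-adic order of $sU_1$ is prime to $p$. For $U=U_1$ the last summand has order $\ord(sU_1)\leq2\ord s$. So for $U=0$ or for $U=U_1$, the left side is nonzero of order $\leq2\ord s=2\alpha(D)/e$. Since $\ord\tilde t=1$, the extension is then separable with the required different.
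\end{proof}

\begin{Proposition}\label{prop:add}
For every $\eps>0$ there is a finite set $S_\eps$ of boundary valuations such that all local systems $\cF$ on $X$ satisfy
\[\lc(\cF)\leq\lc(\cF;S_\eps)+\eps,\qquad\Sw(\cF)\leq\Sw(\cF;S_\eps)+\eps\rk\cF.\]
\end{Proposition}
\begin{proof}
Apply Theorem~\ref{thm:lift} with $e\geq4/\eps$. Let $S_\eps$ consist of the restrictions of the valuations of the components of all $\ov V_i\setminus V_i$. Let $\beta$ be the lift of an arc $\alpha$, over an extension of degree $q$ and logarithmic different $\delta$. Lemma~\ref{lem:pull} gives $\kappa_\beta(\phi_i^*\cF)\leq\kappa(\cF;S_\eps)\,q\,\alpha(D)$ for $\kappa=\lc,\Sw$. As $2\delta\leq\eps\,\alpha(D)$, Lemma~\ref{lem:herbrand}(a) finishes the proof.
\end{proof}

\section{Coverings with small slopes}\label{sec:small}
By \cite[Thm.~4.1]{dJ} there is a generically \'etale alteration $\phi:\ov V\to X'$ such that $(V,\ov V)$, with $V=\phi^{-1}(X)$, is a good partial compactification. Let $d$ be its degree.

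\begin{Proposition}\label{prop:mult}
There is a finite set $S_0$ of boundary valuations such that $\lc(\cF)\leq2\,d!\,\lc(\cF;S_0)$ for all local systems $\cF$ on $X$.
\end{Proposition}

A covering with small slopes on $\ov V$ splits over large discs in $V$. We show that there are only finitely many obstructions to descending these splittings to $X$.

\begin{proof}
Cover $\ov V$ by finitely many logarithmic charts $(A,x_1,\dots,x_n)$, on each of which $\phi^*D=\divi(h)$ for some $h\in k(X)$. Every generic arc $\alpha$ of $X$ lifts to a point $\beta:A\to\ps u$ of one of the charts, where $\ls u\subseteq\Omega$ is Galois over $\ls t$ with group $G$ of order $\leq d!$. We view $t=t(u)$ and $\sigma(u)$, $\sigma\in G$, as power series, and put
\[i(\sigma)=\ord(\sigma(u)/u-1),\qquad\Delta(b)=\{u':\ord(u'/u-1)\geq b\}\quad(b>0).\]
The series $t(u')-t(u)$ equals $\prod_\sigma(u'-\sigma(u))$ times a unit of $\ps{u,u'}$. It follows that $u'\mapsto t(u')$ identifies the quotient of $\Delta(b)$ by $G(b):=\{\sigma:i(\sigma)\geq b\}$ with the disc
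\begin{equation}\label{eq:image}
\Bigl\{t':\ord(t'/t-1)\geq\sum_{\sigma\in G}\min(b,i(\sigma))\Bigr\}.
\end{equation}

Call $(\alpha,\beta,\sigma)$ a \emph{loop} if $\sigma\neq1$ and $i(\sigma)>0$. Say that it is \emph{closed in} a covering $Y\to X$ if every lift to $Y$ of the map $\Delta(i(\sigma))\to X$, $u'\mapsto\alpha(t(u'))$, has the same value at $u$ and at $\sigma(u)$.

\emph{Step 1: finitely many types of loops.} For each chart, consider the following finitely many elements $j_1,j_2,\dots$ of $k(V)\otimes_{k(X)}k(V)$: the elements $\tau_i=x_i^{-1}\otimes x_i-1$, and the elements $1\otimes f-f\otimes1$ for $f$ in a finite generating set of $A$. For each field factor of the tensor product, and each $j\in\{j_\lambda\}$ which is nonzero in it, let $B$ be the normalization of the subalgebra generated by the two copies of $A$, by $j$ and by all $j_\lambda/j$. There are finitely many such pairs $(B,j)$. For a loop with $\sigma\beta\neq\beta$, the map $\beta\otimes\sigma\beta$ induces an injection $z:B\to\ps u$ for one of them, and $\ord z(j)\geq i(\sigma)$ by \eqref{eq:sharp}.

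For $N\geq1$ put $\xi_N=j^N/h$ and let $B_N$ be the normalization of $B[\xi_N]$. If $\mathfrak p\subseteq B_N$ is a minimal prime of $\xi_N$, then $B_N/\mathfrak p$ is finite over $B$. So $\mathfrak q=\mathfrak p\cap B$ has height one and contains $j$, and it determines $\mathfrak p$, because $(B_N)_{\mathfrak p}=B_{\mathfrak q}$. Say that a loop has \emph{type $(B,j,\mathfrak q)$ at level $N$} if $N\,i(\sigma)>\alpha(D)$, $z(B_N)\subseteq\ps u$ and $z(\mathfrak p)\subseteq(u)$.

Every loop with $\sigma\beta\neq\beta$ and $N\,i(\sigma)>\alpha(D)$ has a type at level $N$, because $\ord z(\xi_N)>0$. It keeps this type at all higher levels, because $B\subseteq B_{N+1}\subseteq B_N$ and $\xi_{N+1}=j\xi_N$. There are only finitely many types. For each type which occurs, fix one loop $(\alpha_\lambda,\beta_\lambda,\sigma_\lambda)$ of that type, and let $N_0$ be a common level for these loops.

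\emph{Step 2: closedness depends only on the type.} Let $Y\to X$ be a covering whose pullback to $V$ satisfies $\lc_w<w(\phi^*D)/N$ for all boundary components $w$ of $\ov V$. On a chart, let $R$ be the normalization of $A$ in this pullback. By Theorem~\ref{thm:AS}(a) and normality, for each $y\in R[1/h]$ there is an integer $c_y$ with
\begin{equation}\label{eq:growth}
h^{\lfloor|\nu|/N\rfloor+c_y}\,y_\nu\in R\qquad\text{for all }\nu.
\end{equation}
For $b>\alpha(D)/N$ and $u'\in\Delta(b)$ we may therefore substitute $T_i=x_i(\beta(u'))/x_i(\beta(u))-1$ in the Taylor series. So $Y$ splits over $\Delta(b)$, and these series are its sections. In particular, a loop with $N\,i(\sigma)>\alpha(D)$ and $\sigma\beta=\beta$ is closed in $Y$.

Now fix a type at level $N$ and let $\hat B$ be the $\mathfrak p$-adic completion of $B_N$. It is normal by excellence and has connected spectrum, so it is a domain. Write $p_1,p_2:A\to\hat B$ for the two natural maps. We have $\tau^\nu\in(h\xi_N)^{\lfloor|\nu|/N\rfloor}B$. By \eqref{eq:growth}, the series $\sum y_\nu\tau^\nu$ converges $\mathfrak p$-adically after multiplication by $h^{c_y}$. This defines a homomorphism
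\[R[1/h]\longrightarrow(R\otimes_{A,p_1}\hat B)[1/h].\]
On $A$ it is given by a map $A\to\hat B$ which agrees with $p_2$ on the $x_i$ and modulo $\mathfrak p$, and which therefore equals $p_2$. As $p_1$ and $p_2$ induce the same map $\Spec\hat B[1/h]\to X$, we obtain an endomorphism of the pullback of $Y$ to $\Spec\hat B[1/h]$.

A loop of the given type defines an $\Omega$-point $z$ of this connected scheme. On the fiber over $z$, the endomorphism sends the value of a section at $u$ to its value at $\sigma(u)$. An endomorphism of a finite \'etale covering of a connected scheme is the identity as soon as it is so on one geometric fiber. Hence either all loops of this type at level $N$ are closed in $Y$, or none is.

\emph{Step 3: conclusion.} Choose $0<\eps_0<1/N_0$ with $2\eps_0\,\alpha_\lambda(D)<1/d!$ for all $\lambda$. Let $S_0$ be the union of $S_{\eps_0}$ and the restrictions of the valuations of the components of $\ov V\setminus V$. Put $a=\lc(\cF;S_0)$ and $Y=Y_\cF$. If $a\geq\eps_0$, then $\lc(\cF)\leq2a$ by Proposition~\ref{prop:add}.

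Assume $a<\eps_0$. The same proposition gives $\lc_{\alpha_\lambda}(Y)<1/d!\leq i(\sigma_\lambda)$. By Theorem~\ref{thm:AS}(b), the sections of $Y$ over $\Delta(i(\sigma_\lambda))$ are then pulled back from the disc \eqref{eq:image}. So the chosen loops are closed in $Y$. Let $N\geq N_0$ satisfy $Na<1$. By Lemma~\ref{lem:pull}, Step~2 applies, and all loops with $N\,i(\sigma)>\alpha(D)$ are closed in $Y$.

Let $\alpha$ be a generic arc and $b>\alpha(D)/N$. Then $Y$ splits over $\Delta(b)$. A section and its translate by $\sigma\in G(b)$ agree at $u$, hence everywhere. So all sections descend to \eqref{eq:image}, and $\lc_\alpha(Y)\leq d!\,b$. We conclude that $\lc(\cF)\leq d!/N$. If $a=0$, let $N\to\infty$. Otherwise take the largest $N$ with $Na<1$; it satisfies $N\geq N_0$ and $1/N\leq2a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c=2\,d!$ and $\ov X_\eps=\ov X_{S_0\cup S_\eps}$. Combine \eqref{eq:lower} with Propositions~\ref{prop:add} and~\ref{prop:mult}.
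\end{proof}

\section{Applying a theorem of Keel}\label{sec:keel}
Theorem~\ref{thm:rank} will follow from a finiteness statement.

\begin{Proposition}\label{prop:finite}
Let $r\geq1$ and $0<a_0<a_1$. As $\cF$ runs through the local systems of rank $\leq r$ on $X$, the number $\lc(\cF)$ takes only finitely many values in $[a_0,a_1]$.
\end{Proposition}

We need two lemmas. A \emph{height} on an affine space $W$ is a function on $W(\Omega)$ of the form
\begin{equation}\label{eq:height}
w\longmapsto\tfrac1M\max\bigl(0,-\ord g_1(w),\dots,-\ord g_l(w)\bigr)
\end{equation}
with $M\geq1$ an integer and $g_i\in\cO(W)$. Heights are stable under sums, maxima and positive rational multiples. Taking $M=1$ and the coordinates as the $g_i$ gives the standard height $\hgt$.

\begin{Lemma}\label{lem:chain}
Fix $\theta,C>0$ and an integer $m\geq1$. Consider heights $\Sigma$ on $W$ with $\theta\hgt\leq\Sigma\leq C\hgt$ which take values in $\frac1m\Z$ on $W(\ls t)$. A chain $\Sigma_1\leq\Sigma_2\leq\cdots$ of pairwise distinct such heights has at most $(mC)^{\dim W}$ members.
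\end{Lemma}
\begin{proof}
We first claim that if a $\Q$-Cartier divisor $R$ on a projective variety $P$ has integral order along all generic arcs, then $R^{\dim P}\in\Z$. We use induction on $\dim P$ and may assume that $P$ is normal. A generic arc transversal to a prime divisor $E$ at a general point shows that the coefficient $a_E$ of $E$ in $R$ is an integer. Choose $f\in k(P)$ of order $a_E$ along $E$. Since $P$ is smooth at the generic point of $E$, every generic arc of $E$ is a limit of generic arcs of $P$ (Lemma~\ref{lem:dense}). So $(R-\divi f)|_E$ has integral order along the generic arcs of $E$, and $R^{\dim P-1}\cdot E\in\Z$. The claim follows from $R^{\dim P}=\sum a_E\,R^{\dim P-1}\cdot E$.

Given a finite chain, choose a normal projective model $P$ of $k(W)$ which dominates the projective closure of $W$, and on which each of the families $(1,g_1,\dots,g_l)$ generates an invertible sheaf. This gives semiample $\Q$-Cartier divisors $R_i$ such that $m\Sigma_i(w)$ is the order of $R_i$ along $w$, for all generic $w\in W(\Omega)$. Testing on transversal arcs, we find $m\theta H\leq R_1\leq R_2\leq\dots\leq mCH$, where $H$ is the pullback of the hyperplane at infinity. The $R_i$ are distinct, as generic points are dense in $W(\Omega)$. With $\nu=\dim W$, the numbers $R_i^\nu$ are therefore integers in $[1,(mC)^\nu]$.

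It remains to see that they increase strictly. Put $R=R_i$ and $R'=R_{i+1}$. Both are big and semiample, so they descend to a normal birational model on which $R+R'$ is ample. There $E=R'-R$ is effective and nonzero, so $E\cdot(R+R')^{\nu-1}>0$. Hence one of the nonnegative terms of $R'^{\,\nu}-R^\nu=\sum_jE\cdot R^j\cdot R'^{\,\nu-1-j}$ is positive.
\end{proof}

Let $Y\to\A^n$ be finite \'etale, $\gamma$ an analytic map from the open unit disc to $\A^n$, and $\eta\in Y(\Omega)$ a point over $\gamma(0)$. Let $\rho(\gamma,\eta)$ be the infimum of all $b>0$ such that the restriction of $\gamma$ to $\{\ord T\geq b\}$ lifts to $Y$ with $0\mapsto\eta$.

Keel's theorem (\cite[Thm.~0.4]{Ke1}, \cite[Cor.~0.5]{Ke2}) says that in characteristic $p$, the cotangent line $\psi$ at a marked point is semiample on the moduli stack of stable pointed curves. It has the following consequence.

\begin{Lemma}\label{lem:keel}
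Let $K\supseteq k$ be algebraically closed, $w\in K[T]^n$, and $\eta\in Y(K)$ a point over $w(0)$. There are $M\geq1$ and $g_1,\dots,g_l\in K$ such that for every $k$-embedding $\iota:K\to\Omega$,
\[\rho(\iota w,\iota\eta)=\tfrac1M\max(0,-\ord\iota g_1,\dots,-\ord\iota g_l).\]
\end{Lemma}
\begin{proof}
Let $\Gamma$ be the smooth compactification of the component of $w^*Y$ through $\eta$. If $T:\Gamma\to\mathbb P^1_K$ has degree one, then $\rho=0$. Otherwise $T^{-1}\{0,\infty\}$ has at least three points, and marking them makes $\Gamma$ a stable pointed curve. Let $\psi$ belong to the marked point $\eta$. Choose global sections $s_1,\dots,s_l$ generating $\psi^{\otimes M}$ over $k$, and put $g_i=s_i(\Gamma)/(dT)_\eta^{\otimes M}$.

Consider the stable pointed model of $\iota\Gamma$ over $\cO_\Omega$. The residue class of $\iota\eta$ is an open unit disc containing no other marked point. It has a coordinate $z$ centered at $\iota\eta$, and $dz$ generates $\psi$ over $\cO_\Omega$. Thus
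\[b:=\ord\tfrac{dT}{dz}(0)=\tfrac1M\max_i(-\ord\iota g_i).\]
On the residue class, $T$ has no pole and a single simple zero. So it is an isomorphism onto $\{\ord T>b\}$, and the lift exists on this disc.

It exists on no larger open disc. Indeed, the image of a lift is an open disc in $(\iota\Gamma)^{\mathrm{an}}$ with only one marked point. The skeleton of the stable model consists of the points having no disc neighborhood free of marked points, and its vertices are its points of positive genus or valency $\geq3$ (\cite[\S4]{BPR}). So the image contains no vertex. Being connected, it lies in the residue class.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
\emph{Step 1: charts.} By \cite[Thm.~2]{Ked}, $X$ is covered by finitely many affine opens $U$ admitting finite \'etale maps $\pi:U\to\A^n$. There is a constant $C_0$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\alpha(D)\leq C_0\hgt(\pi\alpha)$ for each chart $U$ and each arc $\alpha$ of $U$;
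\item each arc $\alpha$ of $X$ lies in some chart with $\hgt(\pi\alpha)\leq C_0\,\alpha(D)$.
\end{enumerate}
For (i), take a compactification of $U$ mapping to $X'$ and to $\mathbb P^n$. As $\pi$ is proper, its boundary is the preimage of the hyperplane at infinity. For (ii), let $D=\divi(h)$ on an affine open $\Spec A\subseteq X'$. Cover $\Spec A[1/h]$ by finitely many opens $\Spec A[1/g]$, each contained in a chart. A power of $h$ lies in the ideal generated by these $g$. So along any $\ps t$-point of $\Spec A$, one of them has order at most a fixed multiple of $\ord h$.

Until Step~5 we fix a chart and write $d=\deg\pi$. Let $\mathcal Y$ be the class of finite disjoint unions of coverings $Y_\cF|_U$ with $1\leq\rk\cF\leq r$ and $\lc(\cF)\leq a_1$. It contains $U$. We view its members also as coverings of $\A^n$.

\emph{Step 2: nearby discs.} There is a constant $C$ such that for all $Y\in\mathcal Y$:
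\begin{itemize}
\item[$(*)$] Let $\gamma,\gamma'$ be maps from a closed disc to $\A^n$, with $\hgt(\gamma)\leq L$ and $\ord(\gamma'-\gamma)>CL$ on the disc. Then there is an isomorphism $\gamma^*Y\cong\gamma'^*Y$, functorial in $Y$, which is the identity over the points where $\gamma=\gamma'$.
\end{itemize}
Indeed, by (i), Lemma~\ref{lem:herbrand}(b) and Theorem~\ref{thm:Hu}, the largest slope of $Y\to\A^n$ at the hyperplane at infinity is less than some $C$ independent of $Y$. Let $\sum y_\nu T^\nu$ now be the Taylor series of $y\in\cO(Y)$ for the substitution $x_i\mapsto x_i+T_i$. By Theorem~\ref{thm:AS}(a), $y_\nu$ has valuation $\geq-(C|\nu|+c_y)$ above infinity, for some $c_y\geq0$. So the $i$-th coefficient of its characteristic polynomial over $k[x]$ has degree $\leq i(C|\nu|+c_y)$. Hence $\ord y_\nu\geq-(C|\nu|+c_y)L$ on $\gamma^*Y$. The series $\sum y_\nu(\gamma'-\gamma)^\nu$ thus converge and define the isomorphism.

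Choose integers $e,N\geq1$ and a power $q$ of $p$ such that, with $\theta=1/e$,
\[2\theta C_0\leq a_0,\qquad N\theta\geq C+1,\qquad q\theta\geq C+2.\]

\emph{Step 3: a height attached to $Y$.} Let $W$ be the affine space of $n$-tuples of polynomials in $T$ of degree $\leq N$. For $x\in U(\Omega)$ over $\gamma(0)$, let $\rho_Y(\gamma,x)$ be the maximum of $\rho(\gamma,\eta)$ over the points $\eta$ of $Y$ above $x$. For $w\in W(\Omega)$ put
\[\Phi_Y(w)=\sum_{x\in\pi^{-1}(w(0))}\max\bigl(\rho_Y(w,x),\,\theta\hgt(w)\bigr).\]
By $(*)$, $\Phi_Y$ is locally constant. Comparing $w$ with the constant map $w(0)$ gives $\theta\hgt\leq\Phi_Y\leq d(C+1)\hgt$.

We claim that $\Phi_Y$ is a height. By Lemma~\ref{lem:keel} for an algebraic closure $K$ of $k(W)$, it has the form \eqref{eq:height} on generic points, with $g_i\in K$. Its value depends only on $\iota|_{k(W)}$, so we may add all conjugates of the $g_i$. We may then replace them by suitable powers of the coefficients of their minimal polynomials, changing $M$ accordingly. Now $g_i\in k(W)$. As $\Phi_Y$ vanishes on $W(\ps t)$, the $g_i$ have no poles on $W$. By continuity the formula holds on all of $W(\Omega)$.

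For $\zeta\in\cO_\Omega$ write $w^\zeta(T)=w(\zeta+T)$ and $g_i(w^\zeta)=\sum_jg_{ij}(w)\zeta^j$. Let $\Sigma_Y$ be the height defined by $M$ and the $g_{ij}$. For each $w$ we have
\begin{equation}\label{eq:sigma}
\Sigma_Y(w)=\Phi_Y(w^\zeta)\quad\text{for $\zeta$ outside finitely many residue classes.}
\end{equation}
As $\hgt(w^\zeta)=\hgt(w)$, also $\theta\hgt\leq\Sigma_Y\leq d(C+1)\hgt$.

\emph{Step 4: denominators.} We show that $m\Sigma_Y(w)\in\Z$ for $w\in W(\ls t)$, where $m=eq\,(rd)!$. We may assume $L:=\hgt(w)\geq1$. Let $u=t^{1/q}$, choose $\zeta\in k$ general, and consider the arc $\beta=w(\zeta+u)$ over $\ls u$.

The substitution $u\mapsto u(1+T)$ sends $t$ to $t(1+T^q)$. So on $\{\ord T\geq b\}$ the difference between $\beta^\sharp(T)=\beta(u(1+T))$ and $w^{\zeta+u}(uT)$ has order $\geq qb-L$. This exceeds $CL$ if $b>\theta L-1/q$. By $(*)$, whenever $\rho_Y(w^{\zeta+u},x)>\theta L$ we have
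\[\rho_Y(w^{\zeta+u},x)=1/q+\rho_Y(\beta^\sharp,x).\]
The point $x$ is defined over an extension of $\ls u$ of degree $\leq d$. By Theorem~\ref{thm:AS}(b), $q\,\rho_Y(\beta^\sharp,x)$ is the largest slope of the representation of $G_{\ls u}$ induced from $\cF_x$, for one of the $\cF$ which make up $Y$. This representation has rank $\leq rd$, so its slopes lie in $\frac1{(rd)!}\Z$ by the Hasse--Arf theorem (\cite[Ch.~1]{Ka}). Now \eqref{eq:sigma} gives the claim.

By Lemma~\ref{lem:chain}, chains of distinct functions $\Sigma_Y$, $Y\in\mathcal Y$, have bounded length.

\emph{Step 5: conclusion.} Suppose that $a_0\leq\lc(\cF_1)<\dots<\lc(\cF_l)\leq a_1$, with all ranks $\leq r$. Put $Y_i=Y_{\cF_1}\sqcup\dots\sqcup Y_{\cF_i}$. In every chart $\Sigma_{Y_{i-1}}\leq\Sigma_{Y_i}$. To bound $l$, it suffices to show for each $i\geq2$ that the two functions differ in some chart.

Choose an arc $\alpha$ with $\lc_\alpha(\cF_i)>\lc(\cF_{i-1})\,\alpha(D)$, and a chart as in (ii). Put $L=\hgt(\pi\alpha)$, which is positive by (i). Then
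\begin{equation}\label{eq:jump}
\lc_\alpha(Y_i)>\max\bigl(\lc_\alpha(Y_{i-1}),\,2\theta L\bigr).
\end{equation}
Take $s\in\Omega$ of order $\theta L$, put $\gamma(T)=(\pi\alpha)^\sharp(sT)$, and let $w\in W(\Omega)$ be the truncation of $\gamma$. Then $\hgt(w)=L$, and $\ord(\gamma-w)\geq(N+1)\theta L-L>CL$ on the closed unit disc. So $(*)$ applies to $\gamma$ and $w$.

For $\zeta\in k$ put $t'=t(1+s\zeta)$, and let $x\in\pi^{-1}(w(\zeta))$ correspond to $\alpha(t')\in\pi^{-1}(\gamma(\zeta))$ under $(*)$. We have $\gamma(\zeta+T)=\pi\alpha\bigl(t'(1+\frac{s}{1+s\zeta}T)\bigr)$. Theorem~\ref{thm:AS}(b), with $t'$ in place of $t$, gives
\[\rho_Y(w^\zeta,x)=\max(0,\lc_\alpha(Y)-\theta L)\qquad\text{for all }Y\in\mathcal Y.\]
By \eqref{eq:jump}, the summand indexed by $x$ is strictly larger in $\Phi_{Y_i}(w^\zeta)$ than in $\Phi_{Y_{i-1}}(w^\zeta)$, and no other summand is smaller. Taking $\zeta$ general, we get $\Sigma_{Y_i}(w)>\Sigma_{Y_{i-1}}(w)$.
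\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By \eqref{eq:lower}, (a) implies (b). For $a=0$ the converse is Theorem~\ref{thm:main}(c). For $a>0$ and $\eps$ small, Proposition~\ref{prop:finite} shows that no local system of rank $\leq r$ has $\lc(\cF)\in(a,a+\eps]$. If (b) holds, then $\lc(\cF)\leq a+\eps$ by Theorem~\ref{thm:main}(a), and hence $\lc(\cF)\leq a$.
\end{proof}

\end{document}
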